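\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\er}{\epsilon_\rho}

\begin{document}
\title{The Power Cost of Denoising in Gaussian Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a polynomial factor in the node degree, how much extra power a Gaussian relay network needs in the worst case to achieve its cut-set bound. The main result is a converse for arbitrary codes. Among networks in which every node has at most $d$ incoming and $d$ outgoing links, no power factor smaller than $(d-1)^{d-1}/d$ is always sufficient. A lattice scheme with power factor $O(d^{d+4})$ shows that the exponent is correct, so the worst-case gap is $10d\log_{10}d+O(\log d)$ dB. In particular, no relaying strategy comes within a universal number of decibels of the cut-set bound, or even within a power factor $C^d$ for a constant $C$. The difficulty is that a relay may remove noise by computing any function of its observation. We handle this with a new entropy inequality, which shows that a sum of many nearly independent signals can be denoised accurately only if the signals themselves give up entropy.
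\end{abstract}

\section{Introduction}

Decode-and-forward and compress-and-forward \cite{CoverElGamal} have been extended to general networks as quantize-map-and-forward \cite{ADT}, noisy network coding (NNC) \cite{NNC}, and distributed decode-and-forward \cite{DDF}. Lee and Chung \cite{LeeChung} combined the last two, so that each relay decodes part of what it hears and compresses the rest. For Gaussian networks, these schemes achieve the cut-set bound within an additive gap that is linear in the number of nodes $N$. Avestimehr, Diggavi, and Tse attributed this growth to noise accumulation, and asked whether another scheme can avoid it or whether it is inherent in every scheme \cite[Sec.~IX]{ADT}.

An additive gap cannot fully answer this question, because it adds up over parallel copies of a network \cite{CourtadeOzgur}. Wu and \"Ozg\"ur \cite{WuOzgur} proved a gap of about $0.05$ bit for one relay, and a linear gap follows by taking copies. Stronger converses are now known for one or two relays \cite{WBO,EGN,GLL}. However, a power increase that repairs one copy repairs all of them. We therefore ask by what factor the power must be raised to achieve the cut-set bound. Earlier results suggest a modest answer. With coarse quantization and a power factor of about $N$, NNC comes within a constant of the cut-set bound for independent inputs \cite{KOE}. Routing achieves a fraction $1/(2d(d+1))$ of the cut-set bound in networks of degree $d$ \cite{ADT}. For layered networks with Rayleigh fading, compute-and-forward \cite{NazerGastpar} with alignment gives a gap independent of the depth \cite{NNW}.

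In this paper, we show that the worst-case power factor for degree $d$ is $d^{d+O(1)}$. Our main contribution is the lower bound, which holds for all codes. To our knowledge, no published converse gives a power factor that grows with the degree.

The obstacle to such a converse is that a relay need not decode a message, a linear combination of codewords, or any other prescribed function. All that can be forced, as observed in \cite{WuOzgur}, is that a relay whose outgoing link has no spare capacity forwards almost no noise. We show that this alone constrains every signal that the relay hears. We evaluate the relay's map on many resampled copies of the signals, which makes it act like a machine that reads the summands one at a time. We then apply an entropy power inequality at every step of the machine. The copies are produced as in \cite{ZhangYeung}, and the use of sampled translates is inspired by \cite{CrootSisask}. The resulting inequality is an entropic analogue of Kneser's sumset theorem \cite{Kneser}.

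We use the following notation. Logarithms are natural, and $[i:j]=\{i,\ldots,j\}$. In the proofs, $Z$ with any subscript or prime is a standard Gaussian vector, in $\R^n$ unless the context requires another dimension, and $h_0=\frac n2\log 2\pi e$. We say that $J$ is \emph{generated from} $Y$ if it is the output of a channel with input $Y$ whose randomness is independent of everything else. The total correlation $\TC(B_1,\ldots,B_k)=\sum_i I(B_i;B_1,\ldots,B_{i-1})$ is the relative entropy between the joint law and the product of the marginals. It does not increase when the $B_i$ are processed separately. Its conditional version is defined by conditioning every term.

\section{Model}\label{sec:model}

A Gaussian relay network has $N$ full-duplex single-antenna nodes and real gains $g_{ji}$ known to all nodes. In each channel use, node $j$ receives
\[
Y_j=\sum_{i\neq j}g_{ji}X_i+Z_j,
\]
where the noises are $\mathcal N(0,1)$ and independent across nodes and time. There is a \emph{link} $i\to j$ if $g_{ji}\ne0$. The network has \emph{degree at most $d$} if each node has at most $d$ incoming and at most $d$ outgoing links.

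Node 1 sends a uniformly distributed message to a set $\mathcal D\subseteq[2:N]$ of destinations. Each transmitted symbol is an arbitrary function of the node's past received symbols and, at node 1, of the message. Each node has expected average power at most $P$. The capacity $C(P)$ is the supremum of the rates at which the error probability can be made to vanish.

A \emph{cut} is a set $S\ni1$ whose complement contains a destination. We write $G_S=(g_{ji})_{j\in S^c,\,i\in S}$. The cut-set bound is
\[
C(P)\le\bar C(P)=\sup_{p(x):\,\E X_i^2\le P}\ \min_S\ I(X_S;Y_{S^c}|X_{S^c}).
\]
The \emph{power gap} $\alpha^*(d)$ is the infimum of all $\alpha$ such that $C(\alpha P)\ge\bar C(P)$ for every $P$ and every network of degree at most $d$.

\section{The Power Gap to the Cut-Set Bound}\label{sec:main}

Throughout, $d\ge3$ and $\alpha_d=(d-1)^{d-1}/d$. Our main result is the following converse.

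\begin{theorem}\label{thm:conv}
For every $0<\alpha<\alpha_d$, there is an acyclic Gaussian relay network of degree at most $d$, with a single destination, such that $C(\alpha)<\bar C(1)$.
\end{theorem}

The next theorem shows that the converse is tight up to a polynomial factor.

\begin{theorem}\label{thm:ach}
Every Gaussian relay network of degree at most $d$ satisfies $C(e^{10}d^{d+4}P)\ge\bar C(P)$ for all $P>0$.
\end{theorem}

Since $\alpha_d\ge d^{d-2}/e$, we obtain
\[
e^{-1}d^{d-2}\le\alpha^*(d)\le e^{10}d^{d+4}.
\]

The converse also applies to compute-and-forward. In a single hop with $d$ transmitters and $d$ receivers, the \emph{computation sum capacity} \cite{NiesenWhiting,NNW} is the largest sum rate of independent messages at which each receiver can reliably decode some function of the messages, where the $d$ functions together must determine all messages. The functions are otherwise unrestricted.

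\begin{corollary}\label{cor:comp}
For all $P,\epsilon>0$, there is a real $d\times d$ channel matrix $H$ of condition number at most $1+\epsilon$ whose computation sum capacity at power $P$ is at most
\[
\tfrac12\log\det(I+PHH^T)-\tfrac d2\log\alpha_d+\epsilon .
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm:conv} covers the schemes of \cite{ADT,NNC,DDF,LeeChung}, their multi-letter extensions, and all structured codes. For $d=10$, it gives a gap of more than $75$ dB.
\end{remark}

\begin{remark}
The exponent has the following informal explanation. A receiver can round a sum of about $d$ signals in a way that noise does not affect if their contributions below the rounding level stay away from the cell boundaries. For this, each transmitter leaves a guard band of about $\frac12\log d$ nats at that level. If its $d$ receivers hear it at very different strengths, it needs $d$ separate guard bands, which cost a factor $d^d$ in power.
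\end{remark}

\begin{remark}
Theorem \ref{thm:conv} is a worst-case statement. Its networks are very large and have widely separated gains, and it makes no claim about typical gains. The polynomial factor between the two bounds on $\alpha^*(d)$ remains open.
\end{remark}

\section{Proof}

We first prove a general inequality on denoising a sum. We then apply it to prove Theorem \ref{thm:conv} and Corollary \ref{cor:comp}, and finally prove Theorem \ref{thm:ach}. In the first two subsections, $\er$ denotes a quantity that tends to zero as $\rho\to\infty$. It may change from line to line and depend on the fixed constants $m,c,d,\alpha$, but not on the dimension $n$ or on any distribution.

\subsection{An entropy inequality for denoising a sum}

\subsubsection{Entropy power inequality under weak dependence}
The following lemma is a variant of Lieb's derivation of the entropy power inequality \cite{Lieb}. A related statement for sets appears in \cite{SzarekVoiculescu}.

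\begin{lemma}\label{lem:epi}
Let $B_1,B_2\in\R^n$ have finite second moments and let $B=B_1+B_2$. Suppose that $h(B_1,B_2|C)$ is finite and $I(B_1;B_2|C)\le n\eta$, where $0<\eta<1$. Then, for $t\ge1$,
\[
t\,I(B_2;B|C)+I(B_1;B|C)\ge\frac n2\log\frac{(t+1)^{t+1}}{t^t}-2(t+1)n\sqrt\eta .
\]
\end{lemma}

\begin{IEEEproof}
Let $\lambda_1,\lambda_2,\lambda_3>0$ sum to one, and let $c_j=1-\lambda_j$. The sharp Young inequality \cite{Beckner,BrascampLieb} states that, for probability densities $f_1,f_2,f_3$ on $\R^n$,
\[
\iint f_1(x)^{c_1}f_2(y)^{c_2}f_3(x+y)^{c_3}\,dx\,dy\le\prod_{j=1}^3\big(\lambda_j^{\lambda_j}/c_j^{c_j}\big)^{n/2}.
\]
Take the conditional densities of $B_1,B_2,B$ given $C$. The relative entropy of the conditional law of $(B_1,B_2)$ with respect to the normalized integrand is nonnegative. Averaging over $C$ gives
\[
c_1h(B_1|C)+c_2h(B_2|C)+c_3h(B|C)-h(B_1,B_2|C)\ge\frac n2\sum_j(c_j\log c_j-\lambda_j\log\lambda_j).
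\]
The left side equals $\lambda_1I(B_2;B|C)+\lambda_2I(B_1;B|C)+\lambda_3I(B_1;B_2|C)$. Put $\kappa=\sqrt\eta$ and $(\lambda_1,\lambda_2,\lambda_3)=(\frac{\kappa t}{t+1},\frac{\kappa}{t+1},1-\kappa)$. We have $c_j\log c_j\ge-\lambda_j$ for $j=1,2$, and $-\lambda_3\log\lambda_3\ge\kappa-\kappa^2$. Hence the right side is at least
\[
\frac n2\Big(\frac{\kappa}{t+1}\log\frac{(t+1)^{t+1}}{t^t}-\kappa^2\Big).
\]
Multiplying by $(t+1)/\kappa$ proves the lemma.
\end{IEEEproof}

\subsubsection{Denoising inequality}
In the next lemma, $J$ is what a relay forwards, and $\Delta_j$ measures the entropy that the $j$th signal leaves unused between the noise level and $\rho$ times the noise level.

\begin{lemma}\label{lem:key}
Fix $m\ge2$ and $c>0$. Let $X=(X_0,\ldots,X_m)$ consist of random vectors in $\R^n$ with $\E\|X_j\|^2\le n\rho^c$. Let $A_j=X_j+Z_j$, where $Z_0,\ldots,Z_m$ are independent of each other and of $X$. Let $J$ be generated from $Y=\sum_{j=0}^mA_j$, and suppose that
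\[
\TC(X_0,\ldots,X_m)\le n/\rho^2,\qquad I(Y;J|X)\le n/\rho^2 .
\]
Define $\Delta_j=h(A_j+\rho Z)-h(A_j)\ge 0$, with $Z$ independent of $A_j$. Then, for large $\rho$,
\begin{equation}\label{eq:key}
h(Y|J)+\sum_{j=1}^m\Delta_j\ \ge\ h_0+\frac{nm}{2}\log m-n\er .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Append $Y+\rho Z'$ to $J$, with fresh noise $Z'$. This does not increase $h(Y|J)$, and the new $J$ satisfies $I(Y;J|X)\le(m+1)n/\rho^2$. Let
\[
\tau=\lceil\rho^{1/m}\rceil,\qquad\beta=(m+1)(\tau+1)^m/\rho^2=O(1/\rho).
\]

\emph{Step 1: Copies.}
Start from $(X_0,A_1,\ldots,A_m)$. For $j=1,\ldots,m$ in turn, replace $A_j$ by $\tau+1$ vectors $A_j^0,\ldots,A_j^\tau$, drawn independently from the conditional law of $A_j$ given all other vectors currently present. The final array $\mathcal G$ has three properties, each of which follows by induction over the replacements.
\begin{itemize}
\item For every $s\in[0:\tau]^m$, the tuple $(X_0,A_1^{s_1},\ldots,A_m^{s_m})$ has the original law.
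\item The law of $\mathcal G$ is invariant under permuting the copies of any one $A_j$. Indeed, the conditional laws used in later replacements inherit this symmetry.
\item $\TC(\mathcal G)\le\beta n$. Indeed, if $O$ denotes the other vectors, a replacement changes the total correlation from $\TC(O)+I(A_j;O)$ to $\TC(O)+(\tau+1)I(A_j;O)$.
\end{itemize}

Draw $Z_0$ independently of $\mathcal G$ and set $A_0=X_0+Z_0$. For each $s\in[0:\tau]^m$, generate $J^s$ from $A_0+\sum_jA_j^{s_j}$ by an independent use of the channel $Y\to J$. From now on, write
\[
A_j=A_j^0\ \ (j\geq 1),\qquad A=(A_0,\ldots,A_m),\qquad\Omega=(A_j^r:j\ge1,\ r\ge1),\qquad\mathcal J=(J^s)_s,
\]
and let $A_{-t}$ be $A$ without $A_t$. The total correlation of the vectors in $(A,\Omega)$ is at most $\beta n$. All differential entropies below are finite, because second moments are finite and
\[
h(A|\Omega,\mathcal J)\ge\sum_jh(A_j)-\beta n-(\tau+1)^mI(Y;J)>-\infty .
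\]

Given $(\mathcal G,Z_0)$, the $J^s$ are independent. Each $I(Z_0;J^s|\mathcal G)$ equals $I(Z_0;J|X,Z_1,\ldots,Z_m)$ in the original model, which is at most $I(Y;J|X)$. Therefore
\begin{equation}\label{eq:robust}
I(Z_0;\mathcal J|\mathcal G)\le\beta n .
\end{equation}

\emph{Step 2: Reading the summands one at a time.}
For $t\in[0:m]$, define
\[
S_t=A_0+\cdots+A_t,\qquad U_t=(J^s:\ s_j=0\text{ if and only if }j\le t),\qquad C_t=(\Omega,U_0,\ldots,U_t),
\]
and let $C_{-1}=\Omega$. The label $U_t$ is generated from $(S_t,\Omega)$, and different labels use independent randomness. Thus, for every function $B$ of $A$,
\begin{equation}\label{eq:drop}
I(B;S_t|C_t)\le I(B;S_t,U_t|C_{t-1})=I(B;S_t|C_{t-1}).
\end{equation}
Since $S_t-Z_0$ is a function of $\mathcal G$, \eqref{eq:robust} gives
\begin{equation}\label{eq:floor}
h(S_t|\mathcal G,\mathcal J)\ge h_0-\beta n .
\end{equation}
We claim that, for $t\in[0:m]$,
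\begin{align}
I(A;U_t|A_t,C_{t-1})&\le n\er,\label{eq:sat}\\
\TC(A_0,\ldots,A_m|C_t)&\le n\er .\label{eq:ind}
\end{align}

The left side of \eqref{eq:sat} is zero for $t=0$. For $t\ge1$ and $r\in[0:\tau]$, let $V^r$ collect the $J^s$ with $s_j=0$ for $j<t$, $s_t=r$, and $s_j\ge1$ for $j>t$. Then $V^0=U_t$ and $(V^1,\ldots,V^\tau)=U_{t-1}$. The $J^s$ are independent given $(A,\Omega)$, so conditioning on further $J^s$ cannot increase the information that $V^r$ carries about $A$. By the chain rule and the symmetry among the copies of $A_t$,
\begin{align*}
I(A;U_{t-1}|A_t,\Omega)
&\ge\sum_{r=1}^\tau I\big(A;V^r\,\big|\,(V^{r'})_{r'\in[0:\tau]\setminus\{r\}},A_t,\Omega\big)\\
&=\tau I(A;U_t|U_{t-1},A_t,\Omega)\ \ge\ \tau I(A;U_t|A_t,C_{t-1}).
\end{align*}
The left side equals $I(S_{t-1};U_{t-1}|A_t,\Omega)$. By \eqref{eq:floor}, it is at most $h(S_{t-1})-h_0+\beta n=O(n\log\rho)$. Since $(\log\rho)/\tau\to0$, this proves \eqref{eq:sat}.

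Adding $U_t$ to the conditioning changes the total correlation by
\[
I(A;U_t|C_{t-1})-\sum_jI(A_j;U_t|C_{t-1})\le I(A;U_t|A_t,C_{t-1}).
\]
The total correlation given $C_{-1}$ is at most $\beta n$, so \eqref{eq:ind} follows from \eqref{eq:sat}.

\emph{Step 3: One inequality per summand.}
Define
\[
\ell_t=h(S_t|C_t),\qquad\theta_t=h(S_{t+1}|C_t)-h(A_{t+1}).
\]
Fix $t\in[1:m-1]$. We apply Lemma \ref{lem:epi} with
\[
B_1=S_{t-1}+A_{t+1},\qquad B_2=A_t,\qquad B=S_{t+1},\qquad C=C_{t+1},
\]
for which $I(B_1;B_2|C)\le n\er$ by \eqref{eq:ind}.

Let $\theta'_{t-1}=h(B_1|C_{t-1})-h(A_{t+1})$. By \eqref{eq:sat} and \eqref{eq:ind}, $I(B_1;A_t,U_t|C_{t-1})\le n\er$. Together with \eqref{eq:drop}, this gives
\begin{equation}\label{eq:first}
I(B_2;B|C_{t+1})\le h(S_{t+1}|C_t)-h(B_1|A_t,C_t)\le\theta_t-\theta'_{t-1}+n\er .
\end{equation}

Next, $I(B_1;B|C_{t+1})=\ell_{t+1}-h(A_t|B_1,C_{t+1})$. By \eqref{eq:ind} and by \eqref{eq:sat} for $t+1$,
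\begin{align*}
h(A_t|B_1,C_{t+1})&\ge h(A_t|C_t)-I(A_t;A_{-t}|C_t)-I(A_t;U_{t+1}|A_{-t},C_t)\\
&\ge h(A_t|C_t)-n\er .
\end{align*}
Moreover, by \eqref{eq:drop},
\begin{align*}
h(A_t|C_t)&\ge h(S_t|S_{t-1},C_t)\ \ge\ \ell_t-I(S_{t-1};S_t|C_{t-1})\\
&=\ell_t-h(S_t|C_{t-1})+h(A_t|S_{t-1},C_{t-1})\ \ge\ \ell_t-\theta_{t-1}-\beta n .
\end{align*}
The last step holds because $(S_{t-1},C_{t-1})$ is generated from $(A_{-t},\Omega)$ and $I(A_t;A_{-t},\Omega)\le\beta n$. Hence
\begin{equation}\label{eq:second}
I(B_1;B|C_{t+1})\le\ell_{t+1}-\ell_t+\theta_{t-1}+n\er .
\end{equation}

\emph{Step 4: Averaging and telescoping.}
Steps 2 and 3 apply to each of the $m!$ orders of $A_1,\ldots,A_m$, with the same $\mathcal G$ and $\mathcal J$. Denote averages over the orders by bars. The quantity $\theta'_{t-1}$ is $\theta_{t-1}$ for the order with positions $t$ and $t+1$ exchanged, so the two have the same average. Lemma \ref{lem:epi}, \eqref{eq:first}, and \eqref{eq:second} yield
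\[
t\bar\theta_t-(t-1)\bar\theta_{t-1}+\bar\ell_{t+1}-\bar\ell_t\ge\frac n2\log\frac{(t+1)^{t+1}}{t^t}-n\er .
\]
Summing over $t\in[1:m-1]$ gives
\begin{equation}\label{eq:tel}
(m-1)\bar\theta_{m-1}+\bar\ell_m-\bar\ell_1\ge\frac{nm}2\log m-n\er .
\end{equation}

For every order, $\ell_1\ge h_0-\beta n$ by \eqref{eq:floor}. Also $\ell_m\le h(Y|J)$, because $(S_m,U_m)$ has the law of $(Y,J)$. Finally, $U_{m-1}$ contains the appended observation $S_{m-1}+A_m^1+\rho Z'$, and $\Omega$ contains $A_m^1$. Thus $h(S_m|C_{m-1})\le h(A_m-\rho Z')$, that is, $\theta_{m-1}\le\Delta_m$. Averaging gives $\bar\theta_{m-1}\le\frac1m\sum_{j=1}^m\Delta_j$. Substituting these three bounds in \eqref{eq:tel} proves \eqref{eq:key}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:conv}}

\subsubsection{A single hop}
Let $g=\rho^{4d+4}$ and $\gamma_k=\rho^{2k+1}$ for $k\in[0:d]$. Consider the channel
\begin{equation}\label{eq:hop}
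Y_k=gX_k+\gamma_k\sum_{i\ne k}X_i+Z_k,\qquad k\in[1:d].
\end{equation}
Denote its matrix by $H$, and put $g_0=g-d\gamma_d$. The singular values of every principal submatrix of $H$ lie in $[g_0,g+d\gamma_d]$, and $d\gamma_d/g\to0$ as $\rho\to\infty$.

\begin{lemma}\label{lem:hop}
Fix $\alpha>0$. In \eqref{eq:hop}, let the vectors $X_i\in\R^n$ be jointly independent of the noises and satisfy $\E\|X_i\|^2\le n\alpha$. Let $J_k$ be generated from $Y_k$. If $\TC(X_1,\ldots,X_d)\le n/\rho^2$ and $I(Y_k;J_k|X_1,\ldots,X_d)\le n/\rho^2$ for all $k$, then, for large $\rho$,
\[
\sum_{k=1}^dI(Y_k;J_k)\le nd\Big(\log g+\frac12\log\frac{\alpha}{\alpha_d}+\er\Big).
\]
\end{lemma}

\begin{IEEEproof}
Let $F_i(s)=h(X_i+sZ)$, which is nondecreasing in $s>0$, and let $s_k=1/(\sqrt d\,\gamma_k)$.

We apply Lemma \ref{lem:key} to $\sqrt d\,Y_k$ with $m=d-1$ and $c=8d+9$. The zeroth signal is $\sqrt d\,gX_k$, the others are $X_i/s_k$ for $i\ne k$, and $\sqrt d\,Z_k$ has the law of a sum of $d$ independent standard Gaussian vectors. For $\rho\ge2$, the term $\Delta$ belonging to $X_i$ is
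\[
F_i\big(s_k\sqrt{1+\rho^2}\big)-F_i(s_k)\le F_i(s_{k-1})-F_i(s_k).
\]
Adding the nonnegative term for $i=k$ and undoing the scaling, we obtain
\begin{equation}\label{eq:low}
h(Y_k|J_k)\ge h_0+\frac n2\log\alpha_d-\sum_{i=1}^d\big(F_i(s_{k-1})-F_i(s_k)\big)-n\er .
\end{equation}

To bound $h(Y_k)$, let $V=Y_k-gX_k$, so that $\E\|V\|^2=O(n\rho^{4d+2})$. Put $r_1=gs_d=\rho^{2d+3}/\sqrt d$ and $r_2=\rho^{2d+2}$. With fresh noises, let $W_1=gX_k+r_1Z'$ and $W_2=V+r_2Z''$. Then
\begin{align}
h(Y_k)&\le h(W_1+W_2)=h(r_1Z'+r_2Z'')+I(X_k,V;W_1+W_2)\nonumber\\
&\le h(r_1Z'+r_2Z'')+I(X_k;W_1)+I(V;W_2)\nonumber\\
&\le h(W_1)+\frac n2\log\Big(1+\frac{r_2^2}{r_1^2}\Big)+\frac{\E\|V\|^2}{2r_2^2}\nonumber\\
&\le n\log g+F_k(s_d)+n\er .\label{eq:up}
\end{align}

Subtract \eqref{eq:low} from \eqref{eq:up} and sum over $k$. The differences telescope and the terms $F_k(s_d)$ cancel, which leaves
\[
\sum_kI(Y_k;J_k)\le nd\Big(\log g-\frac12\log\alpha_d+\er\Big)+\sum_i\big(F_i(s_0)-h_0\big).
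\]
The lemma follows because $F_i(s_0)-h_0\le\frac n2\log(\alpha+s_0^2)$ and $s_0\to0$.
\end{IEEEproof}

\subsubsection{The network}
Fix $\alpha<\alpha_d$. Let $b=2+\frac d2\log(1+\alpha)$ and $M=\lceil b\rho^2\rceil$. Take $M$ disjoint copies of \eqref{eq:hop}, each with $d$ transmitting and $d$ receiving nodes. For each $k\in[1:d]$, add an \emph{entry link} and an \emph{exit link}, each between two new nodes and each of gain $g_0^M$. Connect these parts by directed binary trees, all of whose links have gain $g_0^{dM}$:
\begin{itemize}
\item one tree from the source to the transmitters of the $d$ entry links;
\item for each $k$, one tree from the receiver of entry link $k$ to the $M$ copies of transmitter $k$;
\item for each $k$, one tree from the $M$ copies of receiver $k$ to the transmitter of exit link $k$;
\item one tree from the receivers of the $d$ exit links to the destination.
\end{itemize}
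The network is acyclic and has degree at most $d$. We claim that
\begin{equation}\label{eq:cutlow}
\bar C(1)\ge dM\log g_0 .
\end{equation}

With independent standard Gaussian inputs, a cut $S$ has value $\frac12\log\det(I+G_SG_S^T)$. By the Cauchy--Binet formula, this is at least $\log|\det B|$ for every square submatrix $B$ of $G_S$. If a tree link goes from $S$ to $S^c$, take $B$ to be its gain.

Otherwise, let $\mathcal K$ be the set of $k$ for which neither entry link $k$ nor exit link $k$ goes from $S$ to $S^c$. For $k\in\mathcal K$, all copies of transmitter $k$ lie in $S$, and all copies of receiver $k$ lie in $S^c$. Select these nodes, and one crossing entry or exit link for each $k\notin\mathcal K$. The resulting $B$ is block diagonal, with $M$ copies of the principal submatrix of $H$ indexed by $\mathcal K$ and $d-|\mathcal K|$ entries $g_0^M$. Hence $|\det B|\ge g_0^{dM}$, which proves \eqref{eq:cutlow}.

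\subsubsection{Application of the single-hop bound}
Suppose that $C(\alpha)\ge dM\log g_0$. By Fano's inequality, there is a code of power $\alpha$ and some length $\nu$ for which the mutual information between the message and its estimate is at least $\nu R$, where $R=dM\log g_0-2$.

Let $W_k$ and $J_k$ be the sequences received over entry link $k$ and exit link $k$. Let $n=\nu M$, and let $X_k,Y_k\in\R^n$ collect the symbols sent by all copies of transmitter $k$ and those received by all copies of receiver $k$. These vectors obey \eqref{eq:hop}. Since the network is acyclic, $X_k$ is generated from $W_k$ and $J_k$ is generated from $Y_k$, independently for different $k$. Writing $W,X,Y,J$ for the $d$-tuples, we have the Markov chain
\[
\text{message}\to W\to X\to Y\to J\to\text{estimate}.
\]

Each entry or exit link has capacity $c_0=\frac12\log(1+\alpha g_0^{2M})$, and $dc_0-R\le b$. The entropy of each $W_k$ exceeds that of its noise by at most $\nu c_0$. The entropy of $W$ exceeds that of the $d$ noises by at least $I(\text{message};W)\ge\nu R$. Therefore
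\[
\TC(X_1,\ldots,X_d)\le\TC(W_1,\ldots,W_d)\le\nu b\le n/\rho^2 .
\]
The $J_k$ are independent given $X$, so
\[
\nu R\le I(X;J)\le\sum_kI(X;J_k)=\sum_k\big(I(Y_k;J_k)-I(Y_k;J_k|X)\big).
\]
Since $I(Y_k;J_k)\le\nu c_0$, it follows that $\sum_kI(Y_k;J_k|X)\le\nu b\le n/\rho^2$. It also follows that $\sum_kI(Y_k;J_k)\ge\nu R$. Lemma \ref{lem:hop} now gives
\[
\log g_0-\frac2{dM}\le\log g+\frac12\log\frac\alpha{\alpha_d}+\er .
\]
This is false for large $\rho$, because $g_0/g\to1$, $M\to\infty$, and $\alpha<\alpha_d$. For such $\rho$ we have $C(\alpha)<dM\log g_0\le\bar C(1)$, which proves Theorem \ref{thm:conv}.

\subsubsection{Proof of Corollary \ref{cor:comp}}
Consider computation codes for \eqref{eq:hop} with length $n\to\infty$, sum rate $R$, and vanishing error probability. Let $J_k$ be the estimate at receiver $k$, which may be taken to lie in the range of the function being decoded. The inputs are independent. Given $X$, the estimate $J_k$ is independent of the messages, so Fano's inequality gives $H(J_k|X)=o(n)$. Since the functions determine the messages, it also gives $\sum_kI(Y_k;J_k)=\sum_kH(J_k)\ge nR-o(n)$. Lemma \ref{lem:hop} with $\alpha=P$ yields
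\[
R\le\frac d2\log(Pg^2)-\frac d2\log\alpha_d+\er .
\]
Since $\frac12\log\det(I+PHH^T)\ge\frac d2\log(Pg_0^2)$, the corollary follows for large $\rho$.

\subsection{Proof of Theorem \ref{thm:ach}}

Each receiver will decode a sum of lattice points, as in \cite{NazerGastpar}, with the help of a linear hash, as in \cite{KornerMarton}. Restricting the inputs then turns the network into an almost deterministic one, in the spirit of \cite{AnandKumar}. Here each transmitter restricts its inputs locally.

\subsubsection{Two bounds on a cut}

\begin{lemma}\label{lem:beam}
For a network of degree at most $d$, $\bar C(P)\le\min_S\frac12\log\det(I+dP\,G_SG_S^T)$.
\end{lemma}

\begin{IEEEproof}
Rescale so that $P=1$, and let $G$ be $G_S$ without its zero columns. The value of the cut is at most $\frac12\log\det(I+GKG^T)$ for some $K\succeq0$ with diagonal entries at most one. Let $f(x)=x/(1+dx)$. Concavity of $\log\det$ gives
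\[
\log\det(I+GKG^T)\le\log\det(I+dGG^T)+\tr\big((K-dI)f(G^TG)\big).
\]
Let $D$ be $d$ times the diagonal part of $G^TG$. Each row of $G$ has at most $d$ nonzero entries, so $G^TG\preceq D$. Since $f$ is operator monotone, $\tr(Kf(G^TG))\le\tr f(D)$.

The matrix $B=GD^{-1/2}$ is a contraction whose columns have squared norm $1/d$. For a unit vector $u$, concavity of $f$ and $f(0)=0$ give $f(u^TBDB^Tu)\ge\sum_i(B^Tu)_i^2f(D_{ii})$. Summing over an orthonormal eigenbasis of $BDB^T=GG^T$ gives $\tr f(G^TG)\ge\frac1d\tr f(D)$. Hence the trace term above is nonpositive.
\end{IEEEproof}

The next lemma is the block form of the Zamir--Feder inequality \cite{ZamirFeder,AJN}. We recall its proof.

\begin{lemma}\label{lem:zf}
Let $U_i\in\R^n$ be independent, with finite second moments and $h(U_i)\ge\frac n2\log(2\pi ev)$. For a real matrix $G$, a number $\sigma>0$, and independent noise $Z$,
\[
h\big((G\otimes I_n)U+\sigma Z\big)-h(\sigma Z)\ge\frac n2\log\det\Big(I+\frac v{\sigma^2}GG^T\Big).
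\]
\end{lemma}

\begin{IEEEproof}
Write $[\sqrt v\,G\ \ \sigma I]=(vGG^T+\sigma^2I)^{1/2}Q$, where $Q$ has orthonormal rows. Let $q_i$ be the columns of $Q$, and let $\Xi$ list the blocks $U_i/\sqrt v$ and the noise blocks. Each block has entropy at least $h_0$, so it suffices to show that
\[
h\big((Q\otimes I_n)\Xi\big)-\sum_i\|q_i\|^2h(\Xi_i)\ge0 .
\]
Add independent white Gaussian noise of variance $t$ to $\Xi$. The score of $(Q\otimes I_n)\Xi$ is a conditional expectation of $Q\otimes I_n$ applied to the scores of the blocks, which are independent and centered. Its Fisher information is therefore at most the sum of those of the blocks with weights $\|q_i\|^2$. By de Bruijn's identity, the displayed difference is nonincreasing in $t$. It tends to zero as $t\to\infty$.
\end{IEEEproof}

\subsubsection{Removing the noise}
Let $4L^2=e^{10}d^{d+4}P$. Rogers \cite{Rogers} showed that there are lattices in $\R^k$ with covering density $e^{o(k)}$. We can thus fix $k$ and a lattice $\Lambda_0\subset\R^k$ with covering radius $\sqrt k$ and covolume at least $(2\pi e^{1-1/d})^{k/2}$. Let $n\to\infty$ through multiples of $2d^2k$, and let $\Lambda=\Lambda_0^{n/k}$.

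Node $i$ draws $U_i$ uniformly from $[-L,L]^n$. For each link $i\to j$, let $V_{ji}$ be the point of $\Lambda$ nearest to $g_{ji}U_i$, and let
\[
E_{ji}=g_{ji}U_i-V_{ji},\qquad\mu_{ji}=\min\{1,g_{ji}^2L^2\}.
\]
The length-$k$ blocks of $E_{ji}$ are i.i.d., are centered by symmetry, and have squared norm at most $k\mu_{ji}$. Hence $\tilde N_j=\sum_iE_{ji}+Z_j$ has i.i.d.\ blocks and average power at most $d+1$.

Each link $i\to j$ also carries an independent side message $W_{ji}$, uniform over $\lceil e^{nr_{ji}}\rceil$ values, where $r_{ji}=\mu_{ji}/(2d^3)$. Say that two links $i\to j$ and $i'\to j'$ conflict if $i'\to j$ or $i\to j'$ is a link. Each link conflicts with fewer than $2d^2$ others, so $2d^2$ colors suffice to give conflicting links different colors. Assign $n/(2d^2)$ coordinates, in whole blocks, to each color.

The codeword for $W_{ji}$ occupies the coordinates of its color and has energy at most $nL^2/d$. Consider the channel with gain $g_{ji}$ and additive noise $\tilde N_j$ on these coordinates. White Gaussian noise is the worst additive noise of a given power, so its capacity, normalized by $n$, is at least
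\[
\frac1{4d^2}\log(1+g_{ji}^2L^2)\ge\frac{\mu_{ji}\log2}{4d^2}>r_{ji}.
\]
We fix codes with vanishing error probability for these channels. Node $i$ transmits $U_i$ plus its side codewords, with energy at most $4nL^2$. Node $j$ receives
\[
Y_j=V_j+\xi_j+\tilde N_j,\qquad V_j=\sum_iV_{ji},
\]
where the contribution $\xi_j$ of the side codewords takes at most $2^{d^2}e^{n/(2d)}$ values.

Let $p$ be a prime between $(de^{6/d})^{n/2}$ and twice that number. Let $\phi:\Lambda\to\mathbb Z_p$ be a uniformly random homomorphism, and let $Q_i=(\phi(V_{ji}))_j$. Suppose for now that all nodes know $\phi$ and all $Q_i$. Then node $j$ knows $\phi(V_j)$. It lists all $v\in\Lambda$ such that $\|Y_j-\xi-v\|^2\le n(d+2)$ for some possible value $\xi$ of $\xi_j$. By the law of large numbers, the list contains $V_j$ with probability tending to one.

The Voronoi cell of $\Lambda$ is symmetric and has radius $\sqrt n$. Hence, if $\|v-y\|^2\le n(d+2)$, at least half of the cell of $v$ lies within distance $\sqrt{n(d+3)}$ of $y$. A ball of that radius has volume at most $(2\pi e(d+3))^{n/2}$, so the list has size at most
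\[
2^{d^2+1}\big((d+3)e^{2/d}\big)^{n/2}\le2^{d^2+1}(de^{5/d})^{n/2}=o(p).
\]
The list is independent of $\phi$. Differences of distinct elements have norm $O(\sqrt n)$, so for large $n$ they lie outside $p\Lambda$, and each has zero hash with probability $1/p$. Thus node $j$ identifies $V_j$, subtracts it, and decodes its incoming side messages. The probability $\epsilon_n$ that some node errs tends to zero.

We now remove the assumption that the $Q_i$ are known. Given $\phi$, each $Q_i$ takes at most $p^d$ values. With probability at least $3/4$, every $Q_i$ therefore takes a value of conditional probability at least $1/(4Np^d)$. By Markov's inequality, we can fix $\phi$ and such values for which the conditional error probability is at most $2\epsilon_n$. From now on, node $i$ draws $U_i$ conditioned on its fixed value of $Q_i$.

The $U_i$ remain independent. For large $n$, each is uniform on a subset of the cube of relative volume at least $(e^7d^d)^{-n/2}$. Consequently,
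\begin{equation}\label{eq:ent}
h(U_i)\ge\frac n2\log\frac{4L^2}{e^7d^d}\ge\frac n2\log(2\pi e\,d^4P).
\end{equation}

\subsubsection{Application of noisy network coding}
One block of this scheme is one use of a discrete memoryless network. The input of node $i$ is $\mathsf X_i=(V_{ji},W_{ji})_j$, and the node draws $U_i$ privately from its conditional law given this input. The output $\mathsf Y_j$ of node $j$ is its estimate of $\mathsf D_j=(V_j,(W_{ji})_i)$, which is a function of the inputs. Restricting the estimates to possible values, all alphabets have size $e^{O(n)}$.

For independent inputs and uncompressed outputs, the NNC theorem \cite[Theorem~1]{NNC} states that every rate below
\[
\min_S H(\mathsf Y_{S^c}|\mathsf X_{S^c})-H(\mathsf Y_{[1:N]}|\mathsf X_{[1:N]})
\]
is achievable. By Fano's inequality, this is at least $\min_SH(\mathsf D_{S^c}|\mathsf X_{S^c})-o(n)$.

Fix a cut $S$. For $j\in S^c$, let $T_j=\sum_{i\in S}V_{ji}$ and $E_j=\sum_{i\in S}E_{ji}$. Then $(G_S\otimes I_n)U_S=T+E$ and
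\[
H(\mathsf D_{S^c}|\mathsf X_{S^c})\ge H(T)+n\sum_{i\in S,\,j\in S^c}r_{ji}.
\]
By independence of the $U_i$, the covariance of $E_j$ has trace at most $n\sum_{i\in S}\mu_{ji}$. With $\sigma^2=d^3$, the Gaussian maximum entropy bound gives
\[
h(T+E+\sigma Z)\le H(T)+h(E+\sigma Z)\le H(T)+h(\sigma Z)+n\sum_{i\in S,\,j\in S^c}r_{ji}.
\]
Combining the last two displays with Lemma \ref{lem:zf}, \eqref{eq:ent}, and Lemma \ref{lem:beam}, we obtain
\[
H(\mathsf D_{S^c}|\mathsf X_{S^c})\ge\frac n2\log\det(I+dP\,G_SG_S^T)\ge n\bar C(P).
\]
The energy bound holds for every realization of the private randomness, so that randomness can be fixed without increasing the error probability. Dividing by $n$ and letting $n\to\infty$ gives $C(4L^2)\ge\bar C(P)$, which proves Theorem \ref{thm:ach}.

\end{document}
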